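\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
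\newcommand{\cN}{\mathcal N}

\title{Global strong solutions with large data for the two-dimensional full compressible Navier--Stokes system with constant heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous, heat-conducting ideal gas on the two-dimensional torus, with constant shear viscosity, constant heat conductivity and bulk viscosity $\lambda(\rho)$. For a class of laws $\lambda$ that diverge at a finite density or grow fast enough at infinity, we prove that arbitrarily large initial data, possibly with vacuum, generate a unique global strong solution, which converges exponentially to equilibrium. The same holds for constant coefficients and divergence-free initial velocities of any size, once $\lambda$ is large. Earlier results for arbitrary data require the conductivity to be a positive power of the temperature.
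\end{abstract}

\noindent\textbf{Keywords:} Full compressible Navier--Stokes system, constant heat conductivity, large initial data, vacuum, bulk viscosity.

\section{Introduction}
On $\T^2=\R^2/\mathbb Z^2$, the density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting ideal gas satisfy
\begin{equation}\label{eq:fns}
\left\{
\begin{aligned}
&\rho_t+\Div(\rho u)=0,\\
&(\rho u)_t+\Div(\rho u\otimes u)+\nabla P
   =\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\Div u\big),\\
&c_v\big[(\rho\theta)_t+\Div(\rho\theta u)\big]-\kappa\Delta\theta+P\Div u
   =2\mu|D(u)|^2+\lambda(\rho)(\Div u)^2 .
\end{aligned}\right.
\end{equation}
Here $P=\rho\theta$, $D(u)$ is the symmetric part of $\nabla u$, and $\mu,c_v,\kappa$ are arbitrary positive constants. Put $\nu=2\mu+\lambda$. We assume that, for some $\rho_*\in(0,\infty]$ and $\Gamma>0$,
\begin{equation}\label{eq:law}
\lambda\in C^1([0,\rho_*))\cap C^\infty((0,\rho_*)),\qquad
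\lambda\ge0,\qquad 0\le r\lambda'(r)\le\Gamma\nu(r)^2 .
\end{equation}
We prescribe
\begin{equation}\label{eq:initial}
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0).
\end{equation}

The local theory of the full system goes back to Nash \cite{Nash}, and to Cho and Kim \cite{ChoKim} when vacuum is present. In one dimension, Kazhikhov and Shelukhin \cite{KS} solved the problem globally for large data. In three dimensions, global solutions were obtained near equilibrium by Matsumura and Nishida \cite{MN}, and for small energy with vacuum by Huang and Li \cite{HL18}. In two dimensions, Li and Shang \cite{LiShang} treated a regime of large viscosity. Fan, Song and Wang \cite{FSW} recently solved the Cauchy problem in $\R^2$ with far-field vacuum and small energy.

For planar barotropic flows, the bulk viscosity can take the place of smallness. Vaigant and Kazhikhov \cite{VK} proved global existence for arbitrary positive data when $\lambda=\rho^\beta$ and $\beta>3$. The range was extended, with vacuum, to $\beta>4/3$ by Huang and Li \cite{HL16}, to $\beta>1$ by Fan, Jiang, Li and L\"u \cite{FJLL}, and to $\beta=1$ in \cite{FHL,LLY}. For constant coefficients, Danchin and Mucha \cite{DM17,DM23} obtained global solutions when $\lambda$ is large in terms of the data.

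The work closest to ours is that of Lei and Song \cite{LS1,LS2}, who carried the Vaigant--Kazhikhov theory over to the heat-conducting system. They allow large data, vacuum, and a wide class of bulk viscosities that contains $\rho^\beta$ for all $\beta>1$. Their conductivity is $\kappa=\kappa_0\theta^\alpha$, and each of their results needs $\alpha>0$. The remaining case $\alpha=0$, Fourier's law with a constant coefficient, is critical. Indeed, the scaling
\[
(\rho,u,\theta)(x,t)\longmapsto(\rho,\ L u,\ L^2\theta)(L x,L^2t)
\]
then preserves both \eqref{eq:fns} and the total energy on $\R^2$. Moreover, the energy identity gives no bound on the viscous dissipation, because the pressure can turn heat back into motion.

In this paper we prove global existence for large data with constant heat conductivity. We use the following notion of solution. Integrals and norms without a domain are taken over $\T^2$, and $q\in(2,\infty)$ is fixed.

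\begin{definition}\label{def:strong}
A triple $(\rho,u,\theta)$ with $0\le\rho<\rho_*$ and $\theta\ge0$ is a strong solution on $[0,T]$ if it satisfies \eqref{eq:fns} and \eqref{eq:initial} in the sense of distributions and
\begin{equation}\label{eq:class}
\left\{
\begin{aligned}
&\rho\in C(\T^2\times[0,T])\cap L^\infty(0,T;W^{1,q}),\\
&u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\qquad u_t\in L^2(0,T;H^1),\\
&\theta\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{aligned}\right.
\end{equation}
Every term in \eqref{eq:fns} then lies in $L^2(\T^2\times(0,T))$.
\end{definition}

We consider initial data such that
\begin{equation}\label{eq:data}
\begin{gathered}
\rho_0\in W^{1,q},\qquad 0\le\rho_0<\rho_*,\qquad m_0=\int\rho_0\dd x>0,\\
u_0\in H^2,\qquad \theta_0\in H^1,\qquad \operatorname*{ess\,inf}\theta_0>0,
\end{gathered}
\end{equation}
and such that, for some $g\in L^2$,
\begin{equation}\label{eq:compat}
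-\mu\Delta u_0-\nabla\big((\mu+\lambda(\rho_0))\Div u_0\big)+\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g .
\end{equation}
The last condition is automatic when $\rho_0>0$. Choose $\bar\rho\in(m_0,\rho_*)$ and $M$ with
\begin{equation}\label{eq:M}
\rho_0\le\bar\rho,\qquad
\|u_0\|_{H^2}+\|\theta_0\|_{H^1}+\|\theta_0^{-1}\|_\infty
+\|\lambda(\rho_0)\Div u_0\|_2+\|g\|_2\le M,
\end{equation}
and set
\[
\Theta(r)=\int_{\bar\rho}^r\frac{\nu(s)}s\dd s .
\]

\begin{theorem}\label{thm:main}
There are an absolute integer $n_0\ge1$ and a constant $C_0$, depending only on $m_0,\bar\rho,M,\Gamma,\mu,c_v,\kappa$, with the following property. Assume \eqref{eq:law} and \eqref{eq:data}--\eqref{eq:M}, and suppose that
\begin{equation}\label{eq:cond}
\Theta(R)\ge\exp\exp\big(C_0(1+R)^{n_0}\big)\qquad\text{for some }R\in(\bar\rho,\rho_*).
\end{equation}
Then \eqref{eq:fns}, \eqref{eq:initial} has a unique strong solution on $[0,T]$ for every $T>0$, and $\rho\le R$ on $\T^2\times[0,\infty)$.
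\end{theorem}

The constant $C_0$ does not involve any upper bound for $\lambda$. For this reason there are laws $\lambda$ for which \eqref{eq:cond} holds whatever the data.

\begin{corollary}\label{cor:main}
Let $\lambda$ satisfy \eqref{eq:law} and one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\rho_*<\infty$ and $\lambda(r)\to\infty$ as $r\to\rho_*$;
\item[\rm(b)] $\rho_*=\infty$ and $\lambda(r)\ge\exp\exp(r^{n_0+1})$ for all large $r$.
\end{enumerate}
Then all data satisfying \eqref{eq:data}--\eqref{eq:compat} generate a unique global strong solution.

The same conclusion holds in the following case:
\begin{enumerate}
\item[\rm(c)] $\lambda(r)=br^\beta$ with $\beta=0$ or $\beta\ge1$, the data satisfy \eqref{eq:data}--\eqref{eq:M} and $\Div u_0=0$, and $b\ge b_0(m_0,\bar\rho,M,\beta,\mu,c_v,\kappa)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Case (a) contains $\lambda(r)=r^2(\rho_*-r)^{-\beta}$ for every $\beta\ge1$. Bulk viscosities that diverge at a packing density are used in models of congestion \cite{BNP}. Case (b) contains $\lambda(r)=\exp\exp(r^{n_0+1})$. In these two cases the coefficients are fixed before the data are chosen. To our knowledge, no such result was known for \eqref{eq:fns} with constant $\kappa$. Case (c) with $\beta=0$ concerns the system with constant coefficients, and is a heat-conducting counterpart of \cite{DM17,DM23} for divergence-free initial velocities.
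\end{remark}

\begin{remark}
We ask much more of $\lambda$ than \cite{LS1,LS2} do for $\alpha>0$. In particular, we do not prove global existence for a fixed power law $\lambda=\rho^\beta$ with constant $\kappa$ and arbitrary data. That case remains open.
\end{remark}

The conservation laws single out the equilibrium $(m_0,u_*,\theta_*)$, where
\[
u_*=\frac1{m_0}\int\rho_0u_0\dd x,\qquad
\theta_*=\frac1{c_vm_0}\int\rho_0\Big(\tfrac12|u_0-u_*|^2+c_v\theta_0\Big)\dd x .
\]

\begin{theorem}\label{thm:decay}
For the solution of Theorem~\ref{thm:main} there are $C,c>0$ such that, for almost every $t>0$,
\begin{equation}\label{eq:decay}
\|\rho(t)-m_0\|_2+\|u(t)-u_*\|_{H^1}+\|\theta(t)-\theta_*\|_{H^1}\le Ce^{-ct}.
\end{equation}
\end{theorem}

Let us describe the proof. Assuming $\rho\le R$, we must bound the effective viscous flux $F=\nu\Div u-P$ independently of the size of $\lambda$. The usual energy estimate for $F$ contains $\int\nu^{-1}F\Delta\theta\dd x$, where an integration by parts would bring in $\nabla\rho$. We therefore work one level higher, with $\sqrt\rho\,\dot u$ and $\nabla\theta$; the dot is the material derivative. At this level the viscous heating cannot be multiplied by $\dot\theta$, since it carries no factor of $\rho$.

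Here we use the main idea of Fan, Song and Wang \cite{FSW}. They subtract from $\theta$ the solution $\phi$ of a Poisson equation whose source is the net heating, see \eqref{eq:lift}, and differentiate that equation along the flow. In \cite{FSW} the resulting error $\|\sqrt\rho\,\dot\phi\|_2^2$ is absorbed by the smallness of the energy. For large data we add $\|\nabla\phi\|_2^2$ to the functional and test the differentiated equation with $\phi-(\theta-\phi)$. Combined with an estimate for $\dot u$ in the manner of Hoff \cite{Hoff}, this gives a functional $X$ that essentially satisfies
\begin{equation}\label{eq:intro}
\frac{X'}X\le K\cA\log X-\frac X{K\cA},\qquad
\cA=\int\big(2\mu|D(u)|^2+\lambda(\Div u)^2+\rho\theta^2\big)\dd x,
\end{equation}
with $K$ polynomial in $R$ (Lemma~\ref{lem:alt}).

Gronwall's inequality does not apply, because $\int\cA\dd t$ is not known to be bounded. As a substitute we renormalize the temperature by
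\[
\frac{\theta}{1+a(t_*-t)\theta}.
\]
Concave renormalizations are classical \cite{BG,Feireisl}. This one follows the flow of $\theta'=-a\theta^2$, the equation commonly used to bound $\theta$ from below (see \cite[Lemma~3.1]{LS1}). It yields a scale-invariant weighted dissipation that is bounded by the total energy. Together with \eqref{eq:intro}, it shows that if $X$ is large just before $t_*$, then the $j$th dyadic time interval preceding $t_*$ uses up, on average, an amount of order $1/j$ of this dissipation. The harmonic series diverges, so $\log\log X$ is bounded (Lemmas~\ref{lem:half} and~\ref{lem:sup}). This is the origin of the double exponential in \eqref{eq:cond}. Finally, the entropy production makes the estimates integrable in time, and the density is bounded through the transport equation for $\Theta(\rho)$, as in \cite{VK}.

Section~\ref{sec:prelim} contains the tools we need. The estimates that are uniform in $\lambda$ are proved in Section~\ref{sec:lower}, and the higher-order estimates in Section~\ref{sec:higher}. The main results are proved in Section~\ref{sec:proofs}, except for uniqueness, which is in Appendix~\ref{app}.

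\section{Preliminaries}\label{sec:prelim}
We start from the classical local theory for positive smooth data \cite{Nash,VH,Kawashima}.

\begin{lemma}\label{lem:local}
Let $\rho_0,u_0,\theta_0$ be smooth, with $0<\rho_0<\rho_*$ and $\theta_0>0$. Then \eqref{eq:fns}, \eqref{eq:initial} has a unique smooth solution with $0<\rho<\rho_*$ and $\theta>0$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then either $(\rho,\theta)$ leaves every compact subset of $(0,\rho_*)\times(0,\infty)$, or some norm $\|(\rho,u,\theta)(t)\|_{H^k}$ is unbounded on $[0,T^*)$.
\end{lemma}

Write
\[
\osc f=\max f-\min f,\qquad \mean f=\frac1{m_0}\int\rho f\dd x,\qquad
\{f_1,f_2\}=\partial_1f_1\,\partial_2f_2-\partial_2f_1\,\partial_1f_2 .
\]
We use the Sobolev and Ladyzhenskaya inequalities in the form
\begin{equation}\label{eq:sob}
\osc f\le C\|\nabla f\|_4\le C\|\nabla f\|_2^{1/2}\|\nabla^2f\|_2^{1/2}\le C\|\nabla^2f\|_2 .
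\end{equation}
If $0\le\rho\le R$ and $\int\rho\dd x=m_0$, then $|\mean f-\int f\dd x|\le Rm_0^{-1}\|f-\int f\dd x\|_1$. Hence
\begin{equation}\label{eq:poin}
\|f-\mean f\|_p\le C(p,m_0)(1+R)\|\nabla f\|_2,\qquad 1\le p<\infty .
\end{equation}

The next lemma contains Wente's inequality \cite{Wente,CLMS} and the Brezis--Wainger inequality \cite{BW}.

\begin{lemma}
There is an absolute constant $C$ such that, for smooth functions on $\T^2$,
\begin{align}
\Big|\int f_1\{f_2,f_3\}\dd x\Big|&\le C\|\nabla f_1\|_2\|\nabla f_2\|_2\|\nabla f_3\|_2,\label{eq:wente}\\
\osc f&\le C\|\nabla f\|_2\log^{1/2}(e+\|\nabla f\|_4)+\tfrac18 .\label{eq:bw}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{eq:wente} we may subtract the average from each function. The inequality then follows from its version on $\R^2$ by a partition of unity and Poincar\'e's inequality. For \eqref{eq:bw}, a smooth frequency cutoff at $2^n$, $n\ge1$, gives
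\[
\osc f\le C\sqrt n\,\|\nabla f\|_2+C2^{-n/2}\|\nabla f\|_4 .
\]
Take the least $n$ for which the last term is at most $1/8$.
\end{proof}

For a smooth solution of \eqref{eq:fns}, let $\dot f=f_t+u\cdot\nabla f$, $\nabla^\perp=(-\partial_2,\partial_1)$, and
\begin{gather*}
d=\Div u,\qquad \omega=\curl u=\partial_1u^2-\partial_2u^1,\qquad J=\{u^1,u^2\},\\
F=\nu d-P,\qquad Q=2\mu|D(u)|^2+\lambda d^2,\qquad S=Q-Pd .
\end{gather*}
The system becomes
\begin{equation}\label{eq:sys}
\dot\rho=-\rho d,\qquad \rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad c_v\rho\dot\theta-\kappa\Delta\theta=S,
\end{equation}
and we have pointwise
\begin{equation}\label{eq:QS}
Q=\nu d^2+\mu\omega^2-4\mu J\ge\mu d^2,\qquad S=Fd+\mu\omega^2-4\mu J .
\end{equation}
For $1<p<\infty$, the Calder\'on--Zygmund estimates give
\begin{equation}\label{eq:cz}
\begin{gathered}
\|\nabla F\|_p+\|\nabla\omega\|_p\le C(p,\mu)\|\rho\dot u\|_p,\\
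\|\nabla^{k+1}u\|_p\le C(p)\big(\|\nabla^kd\|_p+\|\nabla^k\omega\|_p\big),\qquad k=0,1 .
\end{gathered}
\end{equation}
We also need the Beale--Kato--Majda type inequality (see \cite{HLX})
\begin{equation}\label{eq:bkm}
\|\nabla u\|_\infty\le C(q)\big(1+\|d\|_\infty+\|\omega\|_\infty\big)\log(e+\|\nabla^2u\|_q).
\end{equation}

Finally, set $\cL f=\dot f+fd$, so that $\ddt\int f\dd x=\int\cL f\dd x$ and $\cL(\rho f)=\rho\dot f$.

\begin{lemma}
Put $\zeta=\Div\dot u+2J$ and $h=Fd+\rho\lambda'(\rho)d^2$. Then
\begin{gather}
\cL\partial_1f=\partial_1\dot f+\{f,u^2\},\qquad \cL\partial_2f=\partial_2\dot f+\{u^1,f\},\label{eq:comm}\\
\cL d=\zeta,\qquad \cL\omega=\curl\dot u,\qquad \cL J=\{\dot u^1,u^2\}+\{u^1,\dot u^2\},\label{eq:kin}\\
\dot F=\nu\zeta-h-\rho\dot\theta .\label{eq:Fdot}
\end{gather}
Moreover, with $\cC(f_1,f_2)=\int\big(d\,\nabla f_1-2D(u)\nabla f_1\big)\cdot\nabla f_2\dd x$,
\begin{equation}\label{eq:dirichlet}
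\ddt\int\nabla f_1\cdot\nabla f_2\dd x
=\int\big(\nabla\dot f_1\cdot\nabla f_2+\nabla f_1\cdot\nabla\dot f_2\big)\dd x+\cC(f_1,f_2).
\end{equation}
\end{lemma}
\begin{proof}
The material derivative of $\partial_if$ is $\partial_i\dot f-\partial_iu\cdot\nabla f$. This gives \eqref{eq:comm}, \eqref{eq:dirichlet} and $\cL\{f_1,f_2\}=\{\dot f_1,f_2\}+\{f_1,\dot f_2\}$, and hence \eqref{eq:kin}. For \eqref{eq:Fdot}, use $\dot\nu=-\rho\lambda'd$, $\dot d=\zeta-d^2$ and $\dot P=\rho\dot\theta-Pd$.
\end{proof}

\section{A Priori Estimates: Lower Order Estimates}\label{sec:lower}
Throughout this section, $(\rho,u,\theta)$ is a solution given by Lemma~\ref{lem:local}, $T<T^*$, and the data have mass $m_0$ and satisfy \eqref{eq:compat} and \eqref{eq:M} with $2M$ in place of $M$. We assume that
\begin{equation}\label{eq:boot}
\rho\le R\qquad\text{on }\T^2\times[0,T].
\end{equation}
Three kinds of positive constants occur, and each may change from line to line:
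\begin{itemize}
\item $C$ depends only on $m_0,\bar\rho,M,\Gamma,\mu,c_v,\kappa$;
\item $K$ has the form $C(1+R)^n$, with an absolute exponent $n$;
\item $\cK$ has the form $\exp\exp K$.
\end{itemize}
Numbered constants $K_1,K_2,\dots$ are of the second kind and stay fixed. None of these constants depends on $T$, on $\min\rho_0$, or on the size of $\lambda$. Our goal is the following.

\begin{proposition}\label{prop:closure}
There are $C_0$ and $n_0$, with the dependence stated in Theorem~\ref{thm:main}, such that \eqref{eq:boot} implies
\[
\Theta(\rho)\le\tfrac12\exp\exp\big(C_0(1+R)^{n_0}\big)\qquad\text{on }\T^2\times[0,T].
\]
\end{proposition}

We begin with energy and entropy. Let
\[
\cH=\int\rho\Big(c_v\log\frac{\theta_*}\theta+\log\frac\rho{m_0}\Big)\dd x,\qquad
\sigma=\int\Big(\frac Q\theta+\kappa|\nabla\log\theta|^2\Big)\dd x .
\]

\begin{lemma}\label{lem:energy}
On $[0,T]$ we have $\mean u=u_*$, $\mean{\dot u}=0$, and
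\begin{gather}
c_vm_0(\theta_*-\mean\theta)=\tfrac12\|\sqrt\rho(u-u_*)\|_2^2,\qquad \|\sqrt\rho u\|_2\le C,\label{eq:energy}\\
\cH\ge0,\qquad \cH'=-\sigma,\qquad \int_0^T\sigma\dd t\le\cH(0)\le C,\qquad C^{-1}\le\mean\theta\le\theta_*\le C .\label{eq:entropy}
\end{gather}
\end{lemma}
\begin{proof}
The assertions up to \eqref{eq:energy} express the conservation of mass, momentum and total energy. They give $\mean\theta\le\theta_*$, and \eqref{eq:M} gives $C^{-1}\le\theta_*\le C$ and $\cH(0)\le C$. Divide the temperature equation by $\theta$ and use $\int\rho d\dd x=-\ddt\int\rho\log\rho\dd x$. This yields $\cH'=-\sigma$. By Jensen's inequality, $\cH\ge c_vm_0\log(\theta_*/\mean\theta)\ge0$, and the rest of \eqref{eq:entropy} follows.
\end{proof}

The next two estimates replace the missing bound on the dissipation. Set
\[
a=\frac1{2c_v}\Big(\frac R\mu+1\Big).
\]

\begin{lemma}\label{lem:renorm}
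Let $0\le t_1\le T$ and $t_*>t_1$. With $\tau=t_*-t$ and $z=a\tau\theta$, we have
\begin{equation}\label{eq:gamma}
\int_0^{t_1}\gamma\dd t\le C,\qquad\text{where}\quad
\gamma=\int\Big(\frac{Q+\rho\theta^2}{(1+z)^2}+\frac{\tau|\nabla\theta|^2}{(1+z)^3}\Big)\dd x .
\end{equation}
Moreover, for every interval $I\subset[0,T]$ of length $1/k$,
\begin{equation}\label{eq:sigmak}
\int_I\sigma_k\dd t\le K_1|I|,\qquad\text{where}\quad
\sigma_k=\int\Big(\frac{Q+\rho\theta^2}{k+\theta}+|\nabla\log(k+\theta)|^2\Big)\dd x .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:QS}, \eqref{eq:boot} and Young's inequality,
\begin{equation}\label{eq:Slower}
S\ge\frac Q2-\frac R{2\mu}\rho\theta^2 .
\end{equation}
For a smooth function $H(t,\theta)$, \eqref{eq:sys} gives
\[
c_v\ddt\int\rho H\dd x=\int\big(H_\theta S-\kappa H_{\theta\theta}|\nabla\theta|^2+c_v\rho H_t\big)\dd x .
\]
Take $H=\theta/(1+z)$. Then $H_\theta=(1+z)^{-2}$, $H_{\theta\theta}=-2a\tau(1+z)^{-3}$ and $H_t=a\theta^2H_\theta$. By \eqref{eq:Slower} and the choice of $a$,
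\[
c_v\ddt\int\rho H\dd x\ge\frac12\int\frac{Q+\rho\theta^2}{(1+z)^2}\dd x+2\kappa a\tau\int\frac{|\nabla\theta|^2}{(1+z)^3}\dd x .
\]
Since $0\le\int\rho H\dd x\le m_0\theta_*$ and $a\ge1/(2c_v)$, this proves \eqref{eq:gamma}.

Next take $H=\log(1+\theta/k)$. Since $\int\rho\theta^2/(k+\theta)\dd x\le m_0\theta_*$, we obtain
\[
c_v\ddt\int\rho H\dd x\ge C^{-1}\sigma_k-K,\qquad 0\le\int\rho H\dd x\le\frac{m_0\theta_*}k .
\]
Integration over $I$ gives \eqref{eq:sigmak}.
\end{proof}

Following \cite{FSW}, we define $\phi$ and $\psi$ by
\begin{equation}\label{eq:lift}
-\kappa\Delta\phi=S-\frac\rho{m_0}\int S\dd x,\qquad \mean\phi=0,\qquad \psi=\theta-\phi .
\end{equation}
Both functions are smooth. Since $\int S\dd x=c_vm_0\mean{\dot\theta}$, the heating drops out of the equation for $\psi$:
\begin{equation}\label{eq:psi}
\kappa\Delta\psi=c_v\rho\big(\dot\theta-\mean{\dot\theta}\big).
\end{equation}
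We introduce the quantities
\begin{gather*}
A^2=\int Q\dd x=\int(\nu d^2+\mu\omega^2)\dd x,\qquad \cA=A^2+\|\sqrt\rho\,\theta\|_2^2,\\
B=\|\sqrt\rho\,\dot u\|_2,\qquad V=\|\nabla\phi\|_2^2+\|\nabla\psi\|_2^2,\\
Z_1=\|\sqrt\nu\,\zeta\|_2^2+\|\nabla\dot u\|_2^2,\qquad Z_2=\|\sqrt\rho\,\dot\theta\|_2^2,\qquad Z=Z_1+Z_2,\\
\cN=\|F\|_\infty+\|\omega\|_\infty+\|\theta\|_\infty+\|\phi\|_\infty .
\end{gather*}
Note that $\mu\|\nabla u\|_2^2\le A^2$. By \eqref{eq:entropy}, we also have $\cA\ge C^{-1}$ and $\cN\ge C^{-1}$.

\begin{lemma}\label{lem:static}
On $[0,T]$,
\begin{gather}
\|\nabla u\|_4^2+\|S\|_2+\|h/\sqrt\nu\|_2+\|\nabla^2\phi\|_2\le KA\cN,\label{eq:st1}\\
\|S\|_1+\|F/\sqrt\nu\|_2^2\le K\cA,\label{eq:st2}\\
\|\nabla^2\psi\|_2\le KZ_2^{1/2},\qquad B+\|\nabla F\|_4+\|\nabla\omega\|_4\le KZ_1^{1/2}.\label{eq:st3}
\end{gather}
\end{lemma}
\begin{proof}
We have $\nu|d|=|F+P|\le K\cN$ and $\nu\ge2\mu$. So \eqref{eq:cz} gives
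\[
\|\nabla u\|_4^4\le C\int(d^4+\omega^4)\dd x\le KA^2\cN^2 .
\]
The bounds for $S$ and $\phi$ in \eqref{eq:st1} follow from \eqref{eq:QS} and \eqref{eq:lift}. By \eqref{eq:law},
\[
\frac{h^2}\nu\le\frac{2F^2d^2}\nu+2\Gamma^2(\nu d)^2\,\nu d^2\le K\cN^2\nu d^2,
\]
which completes \eqref{eq:st1}. Estimate \eqref{eq:st2} follows from $S=Q-Pd$, $F=\nu d-P$ and $P^2\le R\rho\theta^2$. The first part of \eqref{eq:st3} follows from \eqref{eq:psi}. The second follows from \eqref{eq:cz}, \eqref{eq:poin} and $\mean{\dot u}=0$.
\end{proof}

We now estimate the acceleration. The weight $\nu$ is placed on $\zeta$ rather than on $\Div\dot u$. This keeps $\nu$ from multiplying the shear part of $\nabla u$.

\begin{lemma}\label{lem:velocity}
There is a smooth function $U(t)$ such that
\begin{gather}
B^2+\|\nabla u\|_2^4\le U\le K\big(B^2+\|\nabla u\|_2^4\big),\label{eq:Uequiv}\\
U'+2Z_1\le K_2Z_2+KA^2(U+\cN^2).\label{eq:U}
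\end{gather}
\end{lemma}
\begin{proof}
Apply $\cL$ to the momentum equation in \eqref{eq:sys}, multiply by $\dot u$ and integrate. By \eqref{eq:comm},
\[
\frac12(B^2)'+\int\big(\dot F\Div\dot u+\mu\dot\omega\curl\dot u\big)\dd x=I_1,
\]
where $I_1$ is a sum of terms $\pm\int\dot u^i\{F,u^j\}\dd x$ and $\pm\mu\int\dot u^i\{\omega,u^j\}\dd x$. We substitute
\[
\Div\dot u=\zeta-2J,\qquad \dot\omega=\curl\dot u-\omega d,\qquad
\int\dot FJ\dd x=\ddt\int FJ\dd x-\int F\cL J\dd x,
\]
and use \eqref{eq:Fdot} in the product $\dot F\zeta$. With $I_2=-2\int F\cL J\dd x$, the result is
\begin{multline}\label{eq:accel}
\ddt\Big(\frac{B^2}2-2\int FJ\dd x\Big)+\|\sqrt\nu\,\zeta\|_2^2+\mu\|\curl\dot u\|_2^2\\
=\int\zeta(h+\rho\dot\theta)\dd x+\mu\int\omega d\,\curl\dot u\dd x+I_1+I_2 .
\end{multline}
By \eqref{eq:kin}, \eqref{eq:wente} and \eqref{eq:cz}, $|I_1|+|I_2|\le KABZ_1^{1/2}$. By \eqref{eq:st1}, the other two terms on the right are at most $K(A\cN+Z_2^{1/2})Z_1^{1/2}$. Since $\|\nabla\dot u\|_2^2=\|\zeta-2J\|_2^2+\|\curl\dot u\|_2^2$, \eqref{eq:st1} also gives a constant $c_1=c_1(\mu)\in(0,\frac12]$ such that
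\[
\|\sqrt\nu\,\zeta\|_2^2+\mu\|\curl\dot u\|_2^2\ge3c_1Z_1-KA^2\cN^2 .
\]
Young's inequality turns \eqref{eq:accel} into
\begin{equation}\label{eq:accel2}
\ddt\Big(\frac{B^2}2-2\int FJ\dd x\Big)+2c_1Z_1\le KZ_2+KA^2(B^2+\cN^2).
\end{equation}

By \eqref{eq:wente} and \eqref{eq:cz}, $2|\int FJ\dd x|\le\frac14B^2+K_3\|\nabla u\|_2^4$. By \eqref{eq:dirichlet} and \eqref{eq:st1},
\[
(K_3+1)\ddt\|\nabla u\|_2^4\le K\|\nabla u\|_2^3\big(\|\nabla\dot u\|_2+\|\nabla u\|_4^2\big)
\le c_1Z_1+KA^2\big(\|\nabla u\|_2^4+\cN^2\big).
\]
Adding this to \eqref{eq:accel2} proves the lemma with
\[
U=\frac2{c_1}\Big(\frac{B^2}2-2\int FJ\dd x+(K_3+1)\|\nabla u\|_2^4\Big).\qedhere
\]
\end{proof}

The temperature is estimated through $\phi$ and $\psi$. Put
\[
w=\phi-\psi+\mean\theta=2\phi-(\theta-\mean\theta),\qquad\text{so that}\quad \mean w=0,\quad\|w\|_\infty\le2\cN .
\]

\begin{lemma}\label{lem:thermal}
For every $\eps\in(0,1]$,
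\begin{equation}\label{eq:V}
\frac\kappa{c_v}V'+Z_2\le\eps Z_1+\frac K\eps\Big(A^2(V+\cN^2)+\cA\|w\|_\infty^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:lift}, $\kappa\int\nabla\phi\cdot\nabla f\dd x=\int Sf\dd x$ whenever $\mean f=0$. We take $f=w$ and differentiate in time. Since $\mean{\dot w}=0$, the terms containing $\dot w$ cancel, and \eqref{eq:dirichlet} gives
\[
\kappa\int\nabla\dot\phi\cdot\nabla w\dd x=\int w\,\cL S\dd x-\kappa\,\cC(\phi,w).
\]
Also by \eqref{eq:dirichlet},
\[
\frac12V'=\int\nabla\dot\phi\cdot\nabla w\dd x+\int\nabla\psi\cdot\nabla\dot\theta\dd x+\frac12\cC(\phi,\phi)+\frac12\cC(\psi,\psi).
\]
We combine these two identities and use \eqref{eq:psi} for the second integral:
\begin{equation}\label{eq:Videntity}
\frac\kappa2V'+c_vZ_2=\int w\,\cL S\dd x+\frac{(\int S\dd x)^2}{c_vm_0}
+\frac\kappa2\big(\cC(\phi,\phi)+\cC(\psi,\psi)-2\cC(\phi,w)\big).
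\end{equation}
By \eqref{eq:QS} and \eqref{eq:kin}--\eqref{eq:Fdot},
\[
\cL S=d(\nu\zeta-h-\rho\dot\theta)+F\zeta+2\mu\omega\curl\dot u-\mu\omega^2d-4\mu\cL J .
\]
Hence \eqref{eq:st1}--\eqref{eq:st2} imply
\[
\|\cL S\|_1\le K\cA^{1/2}Z_1^{1/2}+KA\big(Z_2^{1/2}+A\cN\big).
\]
The second term on the right of \eqref{eq:Videntity} is at most $KA^2\cN^2$. By \eqref{eq:sob} and Lemma~\ref{lem:static}, the third is at most
\[
CA\big(\|\nabla\phi\|_4^2+\|\nabla\psi\|_4^2\big)\le KAV^{1/2}\big(A\cN+Z_2^{1/2}\big).
\]
Now \eqref{eq:V} follows from $\|w\|_\infty\le2\cN$ and Young's inequality.
\end{proof}

Define
\[
X=e+U+(K_2+1)\frac\kappa{c_v}V,\qquad \ell=\log X\ge1 .
\]
Adding \eqref{eq:U} and $K_2+1$ times \eqref{eq:V}, with $\eps=1/(K_2+1)$, we get
\begin{equation}\label{eq:X}
X'+Z\le KA^2(X+\cN^2)+K\cA\|w\|_\infty^2 .
\end{equation}
At $t=0$ we have $B=\|g\|_2$, and \eqref{eq:M} gives $\|S\|_{4/3}\le C$. Testing \eqref{eq:lift} with $\phi$ and using \eqref{eq:poin} gives $\|\nabla\phi\|_2\le K\|S\|_{4/3}$. Therefore
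\begin{equation}\label{eq:X0}
X(0)\le K .
\end{equation}

We next reduce \eqref{eq:X} to a scalar inequality.

\begin{lemma}\label{lem:alt}
On $[0,T]$,
\begin{equation}\label{eq:AN}
\cA\le KX,\qquad \cN^2\le KX\log(X+Z).
\end{equation}
Moreover, at each time either
\begin{equation}\label{eq:fast}
X'\le-X^4,
\end{equation}
or the following three inequalities hold:
\begin{equation}\label{eq:master}
-\frac{X'}X\ge\frac X{K_4\cA}-K_4\cA\ell,\qquad \|\theta\|_\infty^2\le KX\ell,\qquad \|\nabla\theta\|_4\le KX^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:poin} and \eqref{eq:entropy}, $\|\sqrt\rho\,\theta\|_2^2\le KX$. Testing the momentum equation with $u$ gives
\[
A^2=\int(Pd-\rho u\cdot\dot u)\dd x\le KA\|\sqrt\rho\,\theta\|_2+CB .
\]
Thus $\cA\le KX$.

Each of $\omega$, $\phi$ and $d$ vanishes somewhere, and $F=-P$ at a zero of $d$. Also $\min\theta\le\theta_*$. Consequently
\[
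\cN\le K(1+\osc F+\osc\omega+\osc\theta+\osc\phi).
\]
If $f$ is one of these four functions, then \eqref{eq:cz}, \eqref{eq:sob} and Lemma~\ref{lem:static} give
\begin{equation}\label{eq:grad4}
\|\nabla f\|_2^2\le KX,\qquad \|\nabla f\|_4\le K(Z^{1/2}+A\cN).
\end{equation}
By \eqref{eq:bw}, $\cN^2\le KX\log(X+Z+\cN)$. This implies first $\cN\le K(X+Z)$, and then the second bound in \eqref{eq:AN}.

From \eqref{eq:X} and \eqref{eq:AN} we obtain
\begin{equation}\label{eq:Xlog}
X'+Z\le K\cA X\log(X+Z)\le KX^2(X+Z)^{1/2}.
\end{equation}
Choose $K_5\ge2$ so that the right side is at most $Z/2$ whenever $Z\ge K_5X^4$. At such times \eqref{eq:fast} holds.

Suppose now that $Z<K_5X^4$. Then $\log(X+Z)\le K\ell$, so $\cN^2\le KX\ell$. With \eqref{eq:grad4}, this gives the last two inequalities in \eqref{eq:master}. To prove the first, we use the identities
\begin{gather*}
B^2=\int\big(2FJ-F\zeta-\mu\omega\curl\dot u\big)\dd x,\\
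\kappa\|\nabla\phi\|_2^2=\int S\phi\dd x,\qquad
\kappa\|\nabla\theta\|_2^2=\int(S-c_v\rho\dot\theta)\theta\dd x,
\end{gather*}
which follow from \eqref{eq:sys} and \eqref{eq:lift}. By \eqref{eq:st2} and $e+\|\nabla u\|_2^4\le C\cA^2$, they imply
\[
X\le K\big(\cA^{1/2}Z^{1/2}+\cA\cN+\cA^2\big)\le\frac X2+K\Big(\frac{\cA Z}X+\cA^2\ell\Big).
\]
Hence $Z/X\ge X/(K\cA)-\cA\ell$. We insert this in the first inequality of \eqref{eq:Xlog}, divided by $X$.
\end{proof}

The next lemma gives a rough bound on $X$ during half of every short time interval.

\begin{lemma}\label{lem:half}
There is $K_6$ such that every interval $I\subset[0,T]$ of length $1/k$, with $k\ge e^{K_6}$, satisfies
\[
\big|\{t\in I:\ X(t)\le k^4\}\big|\ge\tfrac12|I| .
\]
\end{lemma}
\begin{proof}
We take $K_6\ge1$. Let $I_0=\{t\in I:\sigma_k\le4K_1\}$ and $I_1=I_0\cap\{X>k^4\}$. By \eqref{eq:sigmak}, $|I\setminus I_0|\le|I|/4$. So it suffices to show that $|I_1|\le|I|/4$. Set
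\[
W(t)=\int_{\max\{X(t),k^4\}}^\infty(\xi\log\xi)^{-3/2}\dd\xi,\qquad 0\le W\le2k^{-2}.
\]
This function is Lipschitz, and $W'=-X'(X\ell)^{-3/2}\mathbf 1_{\{X>k^4\}}$ almost everywhere. We claim that
\begin{equation}\label{eq:W}
W'\ge K^{-1}k^{1/4}\mathbf 1_{I_1}-K\sigma_k\qquad\text{a.e.\ in }I .
\end{equation}

Only times with $X>k^4$ need to be considered. If \eqref{eq:fast} holds, then $W'\ge X\ge k^{1/4}$. Otherwise \eqref{eq:master} holds, and
\[
\cA\le\sigma_k(k+\|\theta\|_\infty)\le K\sigma_k(X\ell)^{1/2},
\qquad\text{so}\qquad
W'\ge\frac{X^{1/2}}{K_4\cA\ell^{3/2}}-K\sigma_k .
\]
If in addition $t\in I_1$, we apply \eqref{eq:bw} to $f=\log(1+\theta/k)$. Here $\min f\le C$, $\|\nabla f\|_2^2\le4K_1$ and $\|\nabla f\|_4\le KX^2$. Hence $\max f\le K\ell^{1/2}$. Since $\ell\ge4K_6$, we have $\max f\le\ell/8$ when $K_6$ is large. It follows that
\[
k+\|\theta\|_\infty\le kX^{1/8}\le X^{3/8},\qquad \cA\le4K_1X^{3/8},\qquad
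\frac{X^{1/2}}{K_4\cA\ell^{3/2}}\ge\frac{X^{1/16}}K\ge\frac{k^{1/4}}K .
\]
This proves \eqref{eq:W}, with constants independent of $K_6$.

Integrating \eqref{eq:W} over $I$ and using \eqref{eq:sigmak}, we find $|I_1|\le Kk^{-1/4}|I|$. This is at most $|I|/4$ for large $K_6$.
\end{proof}

We can now prove the central estimate.

\begin{lemma}\label{lem:sup}
We have $\sup_{[0,T]}X\le\cK$.
\end{lemma}
\begin{proof}
Choose $K_7\ge\max\{2,K_6\}$ so that $\tau_0=e^{-K_7}$ satisfies $a\theta_*\tau_0\le1/4$. Fix $t_1\in[0,T]$ and put $\tau_1=X(t_1)^{-1/2}$. We may assume that $\tau_1<\tau_0$. Set
\[
t_*=t_1+\tau_1,\qquad t_0=\max\{0,t_*-\tau_0\}.
\]
On $[t_0,t_1]$ let $\tau$, $z$ and $\gamma$ be as in Lemma~\ref{lem:renorm}, so that $\tau\le\tau_0$, and put
\[
s=\log(1/\tau),\qquad y=\tau^2X\ell .
\]

\emph{Step 1.} We show that on $[t_0,t_1]$
\begin{equation}\label{eq:step1}
-\frac{X'}{X\ell(1+y)}\ge\frac y{\tau\ell(1+y)}-K\gamma .
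\end{equation}
If \eqref{eq:fast} holds, this is clear, because $X^3\ge\tau X\ell=y/\tau$. Assume \eqref{eq:master}. Then $\cA\le\gamma(1+\|z\|_\infty)^2\le K\gamma(1+y)$, and so
\begin{equation}\label{eq:step1a}
-\frac{X'}{X\ell(1+y)}\ge\frac X{K_4\cA\,\ell(1+y)}-K\gamma .
\end{equation}
Let $K_8$ be a large constant. If $\tau\gamma\ell\ge1/K_8$, then $1/(\tau\ell)\le K_8\gamma$, and \eqref{eq:step1a} gives \eqref{eq:step1}.

If $\tau\gamma\ell<1/K_8$, we apply \eqref{eq:bw} to $f=(1+z)^{-1/2}$. Since $\min z\le1/4$, we have $\max f\ge7/8$. Moreover $\|\nabla f\|_2^2\le K\tau\gamma$ and $\|\nabla f\|_4\le KX^2$. For large $K_8$ we get
\[
\osc f\le K(\tau\gamma\ell)^{1/2}+\tfrac18\le\tfrac38 .
\]
Thus $f\ge1/2$, that is, $1+z\le4$ everywhere. Hence $\cA\le16\gamma\le16/(K_8\tau\ell)$. If also $K_8\ge16K_4$, then $X/(K_4\cA)\ge\tau X\ell=y/\tau$. So \eqref{eq:step1a} gives \eqref{eq:step1} in this case too.

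\emph{Step 2.} Define
\[
G(t)=\int_{X(t)}^\infty\frac{\mathrm d\xi}{\xi\log\xi\,(1+\tau^2\xi\log\xi)}\ge0 .
\]
By \eqref{eq:step1},
\[
G'\ge\frac y{\tau\ell(1+y)}+\int_X^\infty\frac{2\tau\dd\xi}{(1+\tau^2\xi\log\xi)^2}-K\gamma .
\]
If $y\ge1$ and $X\le\tau^{-8}$, the first term is at least $1/(16\tau s)$. If $y<1$, let $\xi_1>X$ solve $\tau^2\xi_1\log\xi_1=1$. Then $\log\xi_1\le2s$, and $\tau^2\xi\log\xi\le4$ on $[\xi_1,2\xi_1]$. So the second term is at least $2\tau\xi_1/25\ge1/(25\tau s)$. In all cases,
\begin{equation}\label{eq:G}
G'\ge\frac{\mathbf 1_{\{X\le\tau^{-8}\}}}{25\,\tau s}-K\gamma\qquad\text{on }[t_0,t_1].
\end{equation}

\emph{Step 3.} Let $s_0=s(t_0)\ge K_7$ and $s_1=s(t_1)\ge s_0$. For each integer $j$ with
\[
1+\frac{s_0}{\log2}\le j\le\frac{s_1}{\log2},
\]
the time interval $\{2^{-j}\le\tau\le2^{1-j}\}$ lies in $[t_0,t_1]$ and has length $2^{-j}$. By Lemma~\ref{lem:half}, $X\le2^{4j}\le\tau^{-8}$ on at least half of it. On this interval $\tau s\le2^{1-j}j$. It therefore contributes at least $1/(100j)$ to the integral of the first term in \eqref{eq:G}.

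The sum of $1/j$ over these integers is at least $\log(s_1/(2s_0))$. Also
\[
G(t_1)\le\int_{X(t_1)}^\infty\frac{\mathrm d\xi}{\tau_1^2\xi^2}=1 .
\]
Integrating \eqref{eq:G} and using \eqref{eq:gamma}, we conclude that
\begin{equation}\label{eq:harm}
G(t_0)+\frac1{100}\log\frac{s_1}{s_0}\le K .
\end{equation}
Both terms on the left are nonnegative.

If $t_0>0$, then $s_0=K_7$. If $t_0=0$, we use that $\tau^2\xi\log\xi\le1$ for $e\le\xi\le1/\tau$. This gives
\[
G(0)\ge\tfrac12\big(\log s_0-\log\log X(0)\big),
\]
so $\log s_0\le K$ by \eqref{eq:X0} and \eqref{eq:harm}. In both cases \eqref{eq:harm} yields $\log s_1\le K$. Since $X(t_1)=e^{2s_1}$, the lemma follows.
\end{proof}

With $X$ bounded, the entropy production controls the right side of \eqref{eq:X}. Let
\[
\cE=\big(A^2+\|\nabla\theta\|_2^2\big)\cN^2 .
\]

\begin{lemma}\label{lem:integrated}
On $[0,T]$,
\begin{equation}\label{eq:Xsigma}
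X'+\tfrac12Z\le\cK\sigma,\qquad \cE\le\cK(Z+\sigma).
\end{equation}
Consequently,
\begin{equation}\label{eq:integrated}
\int_0^T\big(Z+\|\nabla^2\theta\|_2^2+(\osc F)^2+(\osc\theta)^2\big)\dd t\le\cK .
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sup} and \eqref{eq:AN} give $\cA+\|\nabla\theta\|_2^2\le\cK$ and $\cN^2\le\cK\log(e+Z)$. Since $\cN\ge C^{-1}$, we also have $A^2+\|\nabla\theta\|_2^2\le C\sigma\cN^2$. Thus
\[
\cE\le\cK\log(e+Z)\qquad\text{and}\qquad\cE\le\cK\sigma\log^2(e+Z).
\]
Let $\eps\in(0,1]$. The first bound gives $\cE\le\eps Z$ when $Z$ exceeds a threshold of the form $\cK\eps^{-2}$. Below that threshold we use the second bound. Hence
\begin{equation}\label{eq:Eeps}
\cE\le\eps Z+\cK\eps^{-2}\sigma .
\end{equation}
By Lemma~\ref{lem:static} and \eqref{eq:sob},
\[
\|\nabla^2\theta\|_2^2\le K(Z+\cE),\qquad
\|w\|_\infty^2\le C\|\nabla^2\phi\|_2^2+C\|\nabla\theta\|_2\|\nabla^2\theta\|_2\le K\cE+K\cE^{1/2}Z^{1/2}.
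\]
So \eqref{eq:X} implies $X'+\frac34Z\le\cK\cE$. Now \eqref{eq:Eeps} gives \eqref{eq:Xsigma}. Integrating in time and using \eqref{eq:entropy}, \eqref{eq:X0}, \eqref{eq:sob} and \eqref{eq:st3}, we obtain \eqref{eq:integrated}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Since $\nu$ is nondecreasing, $(\rho-m_0)\big(\nu(\rho)^{-1}-\nu(m_0)^{-1}\big)\le0$. Integration gives
\[
\int\frac\rho\nu\dd x\le m_0\int\frac1\nu\dd x .
\]
Together with $\int(F+\rho\theta)/\nu\dd x=\int d\dd x=0$, this shows that $\max F\ge-m_0\max\theta$.

The material derivative of $\Theta(\rho)$ is $-\nu d=-F-\rho\theta$. At a point where $\rho\ge\bar\rho$, it is therefore at most
\[
\osc F+m_0\max\theta-\bar\rho\min\theta\le\osc F+2\bar\rho\osc\theta-(\bar\rho-m_0)\mean\theta .
\]
By \eqref{eq:entropy}, $(\bar\rho-m_0)\mean\theta\ge C^{-1}$. Young's inequality then gives
\[
(\partial_t+u\cdot\nabla)\Theta(\rho)\le C\big((\osc F)^2+(\osc\theta)^2\big)\qquad\text{where }\rho\ge\bar\rho .
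\]
If $\rho(x,t)>\bar\rho$, we integrate along the particle path through $(x,t)$, starting from the last earlier time at which $\rho=\bar\rho$. By \eqref{eq:integrated}, $\Theta(\rho(x,t))\le\cK$. This is the assertion, for suitable $C_0$ and $n_0$.
\end{proof}

\section{Higher-order estimates}\label{sec:higher}
We keep the setting of Section~\ref{sec:lower} and assume \eqref{eq:boot} with $R<\rho_*$. In this section $C$ may also depend on $R$, $T$, $q$, $\|\lambda\|_{C^1([0,R])}$ and $\|\nabla\rho_0\|_q$. It stays bounded when $T$ does.

\begin{lemma}\label{lem:higher}
With a constant independent of $\min\rho_0$,
\[
\sup_{[0,T]}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_q+\|u\|_{H^2}+\|\theta\|_{H^1}\big)
+\int_0^T\big(\|u\|_{W^{2,q}}^2+\|u_t\|_{H^1}^2+\|\theta\|_{H^2}^2\big)\dd t\le C .
\]
\end{lemma}
\begin{proof}
Since $\nu(\rho)\le\nu(R)$, Lemmas~\ref{lem:energy} and~\ref{lem:sup} bound $u$, $\theta$, $F$ and $\omega$ in $L^\infty(0,T;H^1)$. By \eqref{eq:AN} and \eqref{eq:integrated}, the function
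\[
\Upsilon=e+\cN+\|\nabla\dot u\|_2+\|\nabla^2\theta\|_2
\]
is bounded in $L^2(0,T)$. Differentiating $\nu d=F+P$ gives
\begin{equation}\label{eq:gradd}
\nu\nabla d=\nabla F+\rho\nabla\theta+(\theta-\lambda'd)\nabla\rho .
\end{equation}
Let $Y=e+\|\nabla\rho\|_q$. By \eqref{eq:gradd}, \eqref{eq:cz}, \eqref{eq:poin} and \eqref{eq:bkm},
\[
\|\nabla^2u\|_q\le C\Upsilon Y,\qquad \|\nabla u\|_\infty\le C\Upsilon\log(\Upsilon Y).
\]
The continuity equation gives $Y'\le C\|\nabla u\|_\infty Y+C\|\nabla^2u\|_q$. Hence
\[
(\log Y)'\le C\Upsilon\log Y+C\Upsilon^2 .
\]
By Gronwall's inequality $Y\le C$, and so $u$ is bounded in $L^2(0,T;W^{2,q})$. Next, \eqref{eq:gradd} and \eqref{eq:cz} give
\[
\|\nabla^2u\|_2\le C+C\|\nabla\rho\|_q\,\big\||F|+\theta\big\|_{2q/(q-2)}\le C .
\]
The remaining bounds follow from $\rho_t=-\Div(\rho u)$ and $u_t=\dot u-u\cdot\nabla u$.
\end{proof}

For smooth positive data, these bounds suffice to continue the solution.

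\begin{lemma}\label{lem:continue}
If $\rho\le R<\rho_*$ on $\T^2\times[0,T^*)$, then $T^*=\infty$.
\end{lemma}
\begin{proof}
Suppose that $T^*<\infty$. Constants may now depend on the smooth data in any way. Lemma~\ref{lem:higher} holds for every $q<\infty$, uniformly in $T<T^*$. In particular $\int_0^{T^*}\|d\|_\infty\dd t<\infty$, so $\rho$ has a positive lower bound. Also $\rho$ is uniformly H\"older continuous in $(x,t)$. By \eqref{eq:Slower} and the minimum principle, $\theta\ge(2M+at)^{-1}$.

We write the last two equations as
\begin{gather*}
c_v\rho(\theta_t+u\cdot\nabla\theta)-\kappa\Delta\theta=S,\\
\rho(u_t+u\cdot\nabla u)-\mu\Delta u-(\mu+\lambda)\nabla\Div u=(\lambda'd-\theta)\nabla\rho-\rho\nabla\theta .
\end{gather*}
They are uniformly parabolic, with uniformly continuous leading coefficients and bounded drift. Since $S$ is bounded in every $L^p$, the linear $L^p$ theory \cite{Solonnikov} bounds first $\theta$ and then $u$ in $W^{2,1}_p(\T^2\times(0,T^*))$, for every $p<\infty$. In particular $\theta$ and $\nabla u$ are bounded.

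Let $k\ge1$. Assume that $\nabla^ju,\nabla^j\theta\in W^{2,1}_p$ and $\nabla^{j+1}\rho\in L^\infty(0,T^*;L^p)$ for all $j<k$ and all $p<\infty$. Applying $\nabla^k$ to the temperature equation gives $\nabla^k\theta\in W^{2,1}_p$. Now apply $\nabla^k$ to the momentum equation and $\nabla^{k+1}$ to the continuity equation. The only source terms not yet known to lie in every $L^p$ are bounded multiples of $\nabla^{k+1}\rho$ and, in the continuity equation, of $\nabla^{k+2}u$. Hence
\[
\|\nabla^{k+1}\rho(t)\|_p^p+\|\nabla^ku\|_{W^{2,1}_p(\T^2\times(0,t))}^p\le C+C\int_0^t\|\nabla^{k+1}\rho\|_p^p\dd t' .
\]
Gronwall's inequality completes the induction on $k$. So all Sobolev norms stay bounded, which contradicts Lemma~\ref{lem:local}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:decay}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0$ and $n_0$ be given by Proposition~\ref{prop:closure}, and let $R$ satisfy \eqref{eq:cond}.

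We first approximate the data. Let $\eta_n$ be standard mollifiers, and set
\[
\rho_0^n=\Big(1-\frac1n\Big)\eta_n*\rho_0+\frac{m_0}n,\qquad
\theta_0^n=\eta_n*\theta_0,\qquad g^n=\eta_n*g-c_n\sqrt{\rho_0^n}.
\]
The vector $c_n$ is chosen so that $\int\sqrt{\rho_0^n}\,g^n\dd x=0$. By \eqref{eq:compat}, $\int\sqrt{\rho_0}\,g\dd x=0$, so $c_n\to0$. The density $\rho_0^n$ has mass $m_0$ and satisfies $0<\rho_0^n\le\bar\rho$. Define smooth functions $F^n,\omega^n$ by
\[
\nabla F^n+\mu\nabla^\perp\omega^n=-\sqrt{\rho_0^n}\,g^n,\qquad
\int\omega^n\dd x=0,\qquad \int\frac{F^n+\rho_0^n\theta_0^n}{\nu(\rho_0^n)}\dd x=0 .
\]
Let $u_0^n$ be the field with divergence $(F^n+\rho_0^n\theta_0^n)/\nu(\rho_0^n)$, curl $\omega^n$, and the same average as $u_0$. Then \eqref{eq:compat} holds for the new data.

The flux and vorticity of the original data satisfy the same three relations, so $F^n$ and $\omega^n$ converge to them in $H^1$. Since $\nu(\rho_0^n)\to\nu(\rho_0)$ in $W^{1,q}$, we get $u_0^n\to u_0$ in $H^2$. For large $n$, \eqref{eq:M} therefore holds with $2M$ in place of $M$.

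Let $(\rho^n,u^n,\theta^n)$ be the solution given by Lemma~\ref{lem:local}. As long as $\rho^n\le R$, Proposition~\ref{prop:closure} and \eqref{eq:cond} give $\Theta(\rho^n)\le\frac12\Theta(R)$. So $\rho^n$ never reaches $R$. By Lemma~\ref{lem:continue}, the solution is global.

The bounds of Lemma~\ref{lem:higher} are uniform in $n$. Along a subsequence, for every $T$,
\[
\rho^n\to\rho\ \text{ uniformly},\qquad u^n\to u\ \text{ in }C([0,T];W^{1,4}),\qquad
\theta^n\rightharpoonup\theta\ \text{ in }L^2(0,T;H^2).
\]
The system is linear in $\theta$, so we may pass to the limit in its weak form. The limit satisfies \eqref{eq:class}, $0\le\rho\le R$ and $\theta\ge0$. Uniqueness is Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check \eqref{eq:cond}. In case (a), \eqref{eq:law} gives $-(1/\nu)'\le\Gamma/r$, and hence $1/\nu(r)\le\Gamma\log(\rho_*/r)$. Thus $\Theta(R)\to\infty$ as $R\to\rho_*$, while the right side of \eqref{eq:cond} stays bounded.

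In case (b), $\Theta(R)\ge R^{-1}\exp\exp\big((R-1)^{n_0+1}\big)$ for large $R$. This eventually exceeds the right side of \eqref{eq:cond}, whatever the value of $C_0$.

In case (c), \eqref{eq:law} holds with $\Gamma=(\beta+1)/(2\mu)$. Since $\Div u_0=0$, neither $g$ nor $M$ depends on $b$, and so $C_0$ does not either. As $\Theta(2\bar\rho)\ge b\bar\rho^\beta\log2$, condition \eqref{eq:cond} holds with $R=2\bar\rho$ for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By weak lower semicontinuity, it suffices to prove \eqref{eq:decay} for the smooth approximations, uniformly in $n$. We drop the index $n$. Constants may depend on $R$ and $\nu(R)$, but not on $t$ or $n$. By \eqref{eq:entropy} and \eqref{eq:Xsigma}, there is $C_1\ge1$ such that
\begin{equation}\label{eq:Phi}
\Phi'+\tfrac12(Z+\sigma)\le0,\qquad\text{where}\quad\Phi=X-e+C_1\cH .
\end{equation}

We claim that $\Phi\le C(Z+\sigma)$. By \eqref{eq:Xsigma} it is enough to bound $\Phi$ by $C(Z+\sigma+\cE)$. Lemmas~\ref{lem:static} and~\ref{lem:sup} give $X-e\le C(Z+\cE)$.

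Next, $\mean\theta\rho=\nu d-F-\rho(\theta-\mean\theta)$. We subtract the average and use \eqref{eq:poin}, \eqref{eq:entropy} and \eqref{eq:st3}. This gives
\[
\int\rho\log\frac\rho{m_0}\dd x\le C\|\rho-m_0\|_2^2\le C(Z+\cE).
\]
By \eqref{eq:energy} and \eqref{eq:entropy}, $\log(\theta_*/\mean\theta)\le C\|\nabla u\|_2^2\le C\cE$. Finally, let $f=\log(\theta/\mean\theta)$. Then $\mean{e^f-1}=0$, and $e^f-1-f\le(e^f-1)f$. Hence
\[
-\int\rho f\dd x\le\int\rho(e^f-1)(f-\mean f)\dd x\le C\|\nabla\theta\|_2\|\nabla\log\theta\|_2\le C(\cE+\sigma).
\]
These three estimates bound $\cH$, and the claim follows.

By \eqref{eq:Phi}, $\Phi$ decays exponentially. Since $\rho\le R$,
\[
\|\rho-m_0\|_2^2+\|\nabla u\|_2^4+\|\nabla\theta\|_2^2\le C\Phi .
\]
Together with \eqref{eq:poin} and Lemma~\ref{lem:energy}, this proves \eqref{eq:decay}.
\end{proof}

\appendix
\section{Uniqueness of strong solutions}\label{app}
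We work in Lagrangian coordinates, which avoids any estimate of $\theta_t$ in the vacuum, and conclude by the argument of Yudovich \cite{Yudovich}.

\begin{proposition}\label{prop:unique}
Two strong solutions on $[0,T]$ with the same data \eqref{eq:initial} and $m_0>0$ coincide.
\end{proposition}
\begin{proof}
By \eqref{eq:class}, the flow $\chi_i$ of $u_i$, $i=1,2$, is uniformly bi-Lipschitz. Put $E_i=\nabla\chi_i$, $v_i=u_i\circ\chi_i$ and $\vartheta_i=\theta_i\circ\chi_i$. Then $\rho_i\circ\chi_i=\rho_0/\det E_i$, and
\[
\partial_tE_i=\nabla v_i,\qquad \partial_t(\rho_0v_i)=\Div\Sigma_i,\qquad
c_v\partial_t(\rho_0\vartheta_i)=\Div(\mathbb B_i\nabla\vartheta_i)+\Sigma_i:\nabla v_i .
\]
Here $\mathbb B_i=\kappa(\det E_i)E_i^{-1}E_i^{-\mathsf T}$ and $\Sigma_i=\mathbb A_i\nabla v_i-\rho_0\vartheta_iE_i^{-\mathsf T}$, where $\mathbb A_i\nabla v_i$ is the Piola transform of the viscous stress. Both densities take values in a compact subset of $[0,\rho_*)$. Hence $\mathbb A_i$ and $\mathbb B_i$ are bounded, and
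\[
|\mathbb A_1-\mathbb A_2|+|\mathbb B_1-\mathbb B_2|\le C|E_1-E_2| .
\]
Returning to Eulerian variables shows that $\int\mathbb A_1\nabla f:\nabla f\dd x\ge c\|\nabla f\|_2^2$ for $f\in H^1$. The matrix $\mathbb B_1$ is uniformly positive definite.

Let $E,v,\vartheta$ denote the differences, and let $\Psi=|\nabla v_2|+|\nabla\vartheta_2|+\vartheta_2$. Since $\nabla v_i,\vartheta_i\in L^\infty(0,T;L^8)$,
\[
\|\Sigma_1:\nabla v_1-\Sigma_2:\nabla v_2\|_{4/3}\le C\big(\|\nabla v\|_2+\|E\|_2+\|\sqrt{\rho_0}\,\vartheta\|_2\big).
\]
By \eqref{eq:poin}, $\|\vartheta\|_4\le C(\|\sqrt{\rho_0}\,\vartheta\|_2+\|\nabla\vartheta\|_2)$. We test the difference equations with $v$, $\vartheta$ and $E$. This is justified by mollification in time, because $\rho_0$ does not depend on $t$. We obtain
\begin{align*}
\ddt\|\sqrt{\rho_0}\,v\|_2^2+c\|\nabla v\|_2^2&\le C\|\sqrt{\rho_0}\,\vartheta\|_2^2+C\|\Psi E\|_2^2,\\
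\ddt\big(\|\sqrt{\rho_0}\,\vartheta\|_2^2+\|E\|_2^2\big)&\le C\big(\|\nabla v\|_2^2+\|\sqrt{\rho_0}\,\vartheta\|_2^2+\|E\|_2^2+\|\Psi E\|_2^2\big).
\end{align*}
The matrix $E$ is bounded, and $\|f\|_{2p}\le C\sqrt p\,\|f\|_{H^1}$. So, with $C$ independent of $p\ge2$,
\[
\|\Psi E\|_2^2\le\|\Psi\|_{2p}^2\|E\|_{2p/(p-1)}^2\le Cp\big(1+\|\theta_2\|_{H^2}^2\big)\|E\|_2^{2-2/p}.
\]
For a small fixed $\eps>0$, the bounded function $Y=\|\sqrt{\rho_0}\,v\|_2^2+\eps(\|\sqrt{\rho_0}\,\vartheta\|_2^2+\|E\|_2^2)$ thus satisfies
\[
Y'\le Cp\big(1+\|\theta_2\|_{H^2}^2\big)Y^{1-1/p},\qquad Y(0)=0 .
\]
It follows that $Y(t)\le\big(C\int_0^t(1+\|\theta_2\|_{H^2}^2)\dd t'\big)^p$. Letting $p\to\infty$ gives $Y=0$ on a short interval, and then on $[0,T]$ by repetition.

Hence $\nabla v=\partial_tE=0$ and $\rho_0v=0$, so $v=0$. The equation for $\vartheta$ reduces to $\Div(\mathbb B_1\nabla\vartheta)=0$ with $\rho_0\vartheta=0$, so $\vartheta=0$. The flows therefore coincide, and so do the solutions.
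\end{proof}

\end{document}
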